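\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\STSP}{\mathrm{STSP}}
\newcommand{\ATSP}{\mathrm{ATSP}}
\newcommand{\SPT}{\mathrm{SPT}}
\newcommand{\ARB}{\mathrm{ARB}}
\newcommand{\CONN}{\mathrm{CONN}}
\newcommand{\BRANCH}{\mathrm{BRANCH}}
\newcommand{\FORESTS}{\mathrm{FORESTS}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Sharp Bounds on the Sizes of Integer Programs\\ for Tours and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relaxation complexity of a set of integer points is the least number of linear inequalities needed to describe it by an integer program without auxiliary variables. For the hamiltonian cycles of the complete graph on $n$ nodes, Kaibel and Weltge showed that this number lies between roughly $2^{n/2}$ and $2^n$. We prove that it equals $(1-\Theta(1/n))\,2^{n-2}$. The same formula holds for directed hamiltonian cycles, and for spanning trees and arborescences on $n-1$ nodes. For forests, branchings and connected spanning subgraphs on $n$ nodes we obtain $(1+o(1))\,2^{n-1}$. The lower bounds allow arbitrary real coefficients.
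\end{abstract}

\section{Introduction}

The usual integer programming model of the traveling salesman problem has one variable for each edge of the complete graph $K_n=([n],E_n)$. Following Dantzig, Fulkerson and Johnson~\cite{DFJ}, one describes the set $\STSP_n$ of characteristic vectors of hamiltonian cycles by
\begin{equation}\label{eq:dfj}
x\in\{0,1\}^{E_n},\qquad x(\delta(v))=2\quad(v\in[n]),\qquad x(\delta(S))\ge2\quad(\emptyset\ne S\subsetneq[n]).
\end{equation}
Complementary sets define the same cut, so this system has about $2^{n-1}$ inequalities. How many can be saved if one may use any inequalities at all, but no further variables?

A polyhedron whose set of integer points is $X$ is a \emph{relaxation} for $X$. The least number of facets of a relaxation is the \emph{relaxation complexity} $\rc(X)$. Kaibel and Weltge~\cite{KW} introduced this parameter, building on Jeroslow's work on subsets of the cube~\cite{Jer}. They proved $\rc(\STSP_n)\ge2^{\lfloor n/2\rfloor-2}$, and similar bounds for trees, forests, connected subgraphs and several directed variants. Their tool is a \emph{hiding set}, a set of infeasible integer points no two of which can be cut off by the same valid inequality.

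Since then, the questions in~\cite{KW} about irrational coefficients and the standard simplex have been answered~\cite{AS,AADH,AKW}. Averkov, Hojny and Schymura have refined the hiding set bound by means of chromatic numbers~\cite{AHS1} and fractional coverings~\cite{AHS2}. We know of no later work, however, that narrows the gap between the bases $\sqrt2$ and $2$ for tours or spanning trees.

We determine the base, the leading constant and the order of the second term:
\[
\rc(\STSP_n)=\bigl(1-\Theta(1/n)\bigr)\,2^{n-2}.
\]
Thus \eqref{eq:dfj} is asymptotically twice as large as necessary. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} give the asymptotic value of the relaxation complexity for all seven connectivity and acyclicity problems considered in~\cite{KW}.

For the lower bound, we spread one unit of weight over the pairs of directed cycles that span a given, nearly balanced, bipartition of the nodes. The total weight is about $2^{n-1}$, and we show that no valid inequality cuts off more than $2+O(1/n)$ of it. This is a fractional covering bound in the sense of~\cite{AHS2}. The proof uses the graph container method of Kleitman and Winston~\cite{KlW} and the patching of cycles familiar from Karp's heuristic~\cite{Karp}. It also uses the idea from~\cite{KW} of turning two infeasible points into two tours by exchanging arcs.

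Section~\ref{sec:basic} compares the seven problems with each other. Section~\ref{sec:upper} gives the upper bound, and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:second} discusses what remains open.

\section{Basic Observations}\label{sec:basic}

We write $\SPT_n$, $\FORESTS_n$ and $\CONN_n$ for the sets of characteristic vectors of spanning trees, forests and connected spanning subgraphs of $K_n$. In the complete digraph on $[n]$, the sets $\ATSP_n$, $\ARB_n$ and $\BRANCH_n$ correspond to hamiltonian cycles, spanning arborescences with any root, and branchings. The notation $a_n\preceq b_n$ means $a_n\le b_n+O(n^2)$.

Deleting a node from a hamiltonian cycle leaves a tree. This fact, which underlies the $1$-trees of Held and Karp~\cite{HK}, already saves half of the inequalities in \eqref{eq:dfj}.

\begin{proposition}\label{prop:compare}
We have
\begin{gather*}
\rc(\ATSP_{n+1})\preceq\rc(\STSP_{n+1})\preceq\rc(\SPT_n)\le\rc(\CONN_n)\preceq2^{n-1},\\
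\rc(\ATSP_{n+1})\preceq\rc(\ARB_n)\preceq\rc(\SPT_n),\\
\rc(\ARB_n)\le\rc(\BRANCH_n)\preceq\rc(\FORESTS_n)\preceq2^{n-1}.
\end{gather*}
\end{proposition}

\begin{proof}
Taking a linear preimage of a polyhedron or adding equations does not increase the number of facets. Bounds on variables and degrees add $O(n^2)$ facets.

A $0/1$ vector satisfying the degree equations lies in $\STSP_{n+1}$ (or $\ATSP_{n+1}$) exactly if its restriction to the nodes $[n]$ lies in $\SPT_n$ (or $\ARB_n$). Subject to the respective degree conditions, a $0/1$ vector lies in $\ATSP_{n+1}$, $\ARB_n$ or $\BRANCH_n$ exactly if the vector with entries $x_{uv}+x_{vu}$ lies in $\STSP_{n+1}$, $\SPT_n$ or $\FORESTS_n$. Fixing the coordinate sum to $n-1$ turns $\CONN_n$ into $\SPT_n$ and $\BRANCH_n$ into $\ARB_n$. The cut inequalities $x(\delta(S))\ge1$ give the bound for $\CONN_n$.

For forests, let $E(S)$ be the set of edges inside $S$ and use
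\[
x(E(S))+x(E(S\cup\{n\}))\le2|S|-1\qquad(\emptyset\ne S\subseteq[n-1]).
\]
This inequality holds for forests. It fails for every graph containing a cycle with node set $S$ or $S\cup\{n\}$.
\end{proof}

\section{Warm-Up: A Smaller Formulation}\label{sec:upper}

A cut inequality can be dropped if its work is shared among the $n$ cuts that differ from it in one node. We drop the cuts in a single-error-correcting code of the type used by Levenshtein~\cite{Lev}.

\begin{proposition}\label{prop:upper}
We have $\rc(\SPT_n)\le\bigl(1-\frac{1-o(1)}{2n}\bigr)2^{n-1}$.
\end{proposition}

\begin{proof}
Classify the sets $T\subseteq[n]$ with $2\le|T|<n/2-1$ by $\sum_{u\in T}u$ modulo $2n+1$. A largest class $\mathcal D$ has at least $(1-o(1))2^{n-1}/(2n+1)$ members. For $T\in\mathcal D$, the residue of $T\sd\{u\}$ determines $u$ and differs from that of $T$. Hence the sets $T$ and $T\sd\{u\}$, for $T\in\mathcal D$ and $u\in[n]$, are all distinct. They are nonempty and have fewer than $n/2$ elements, so they define distinct cuts.

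Start from the system $0\le x\le1$, $x(E_n)=n-1$, with one inequality $x(\delta(S))\ge1$ for each cut. For $T\in\mathcal D$, delete the inequality of $T$, and replace that of each $S=T\sd\{u\}$ by
\begin{equation}\label{eq:merged}
n\,x(\delta(S))+x(\delta(T))\ge n+1.
\end{equation}
Spanning trees satisfy the new system.

Let $x$ be a graph with $n-1$ edges and an empty cut whose inequality was changed or deleted. If this cut is $\delta(T\sd\{u\})$, the left side of \eqref{eq:merged} is at most $n-1$. If it is $\delta(T)$, choose a node $u$ of degree at most one in $x$. Then the left side is at most $n$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now work in the complete digraph on $V=[n]$, where $n$ is large. All implied constants are absolute. A \emph{tour} is a directed hamiltonian cycle.

We view $T\subseteq V$ as a \emph{coloring}, with $T$ red and $V\setminus T$ blue. It is \emph{balanced} if $0.49n\le|T|\le0.51n$, and then the unordered pair $\{T,V\setminus T\}$ is a \emph{split}. A \emph{cover} of this split is the union of two directed cycles with node sets $T$ and $V\setminus T$. When we refer to colors in a cover, one of its two colorings has been chosen. Let $\mu_T$ be the uniform distribution on the covers of the split.

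\begin{definition}
The \emph{weight} of a set $F$ of covers is $\omega(F)=\sum\mu_T(F)$, where the sum has one term for each split.
\end{definition}

\begin{proposition}\label{prop:key}
Let $c$ be real arc costs, let $\opt$ be the minimum cost of a tour, and let $F$ be the set of covers $x$ with $c(x)<\opt$. Then $\omega(F)\le2+O(1/n)$.
\end{proposition}

The proof takes the next four subsections, in which $F$ is fixed and we assume $\omega(F)>2$. We first show that a typical cover can be patched into a tour in many ways, which restricts the typical members of $F$. We deduce that almost all the weight of $F$ lies on two splits that differ in one node. Finally we bound the remaining weight.

A uniformly random directed cycle on $t$ nodes contains $j$ prescribed arcs with probability at most $(t-1-j)!/(t-1)!$ if $j<t$, and at most $1/(t-1)!$ if $j=t$. For large $t$ both bounds are at most $(3/t)^j$. Thus every arc set $J$ satisfies
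\begin{equation}\label{eq:mass}
\mu_T(\{x:J\subseteq x\})\le(7/n)^{|J|}.
\end{equation}
We call $(7/n)^{|J|}$ the \emph{mass} of $J$.

\subsection{Typical Covers}

A \emph{frame} consists of disjoint sets $A,B\subseteq V$ with $|A|,|B|\ge n/5$ and an integer $1\le m\le n^{0.99}$. Adding a constant to the costs of all arcs leaving a node, or of all arcs entering it, does not change $F$. Whenever we choose a frame, we use this freedom as follows. The diagonal entries $c(u,u)$ are given arbitrary initial values.

\begin{lemma}\label{lem:normal}
We may assume the following for both $W\in\{A,B\}$.
\begin{enumerate}
\item[(a)] Each row and each column of $(c(u,v))_{u,v\in W}$ has at least $2|W|/3$ nonpositive and at least $|W|/3$ nonnegative entries.
\item[(b)] For all $u,a\in W$, at least $|W|^2/9$ pairs $(r,r')\in W\times W$ satisfy
\begin{equation}\label{eq:Z}
c(u,r')\le0,\qquad c(r,a)\le0,\qquad c(r,r')\ge0.
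\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Maximize $\sum c(u,v)\xi(u,v)$ over the matrices $\xi\in[0,1]^{W\times W}$ whose row and column sums equal $|W|/3$. Subtract optimal dual values of the row and column equations from $c$. By complementary slackness, an optimal $\xi$ is now $1$ where $c>0$ and $0$ where $c<0$. This gives (a).

Let $P=\{r\in W:c(r,a)\le0\}$ and $Q=\{r'\in W:c(u,r')\le0\}$. The sum of $\xi$ over $P\times Q$ is at least $(|P|-|W\setminus Q|)|W|/3\ge|W|^2/9$, which gives (b). Since $A$ and $B$ are disjoint, the two normalizations do not interfere.
\end{proof}

Each node $v$ has two \emph{ports}, an out-port and an in-port. Put $c_h(u)=c(v,u)$ if $h$ is the out-port of $v$, and $c_h(u)=c(u,v)$ if it is the in-port. For $W\in\{A,B\}$, fix a set $N_h(W)$ of $m$ nodes of $W\setminus\{v\}$ with the smallest values of $c_h$. Let $q_h(W)$ be the largest of these $m$ values. Lemma~\ref{lem:normal}(a) gives
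\begin{equation}\label{eq:q}
q_h(W)\le0\qquad\text{if }v\in W.
\end{equation}

Given a coloring, the \emph{home} of a node is $A$ if the node is red and $B$ if it is blue. The other set is its \emph{foreign set}. A node that lies in its foreign set is \emph{displaced}.

In a cover, each port $h$ carries one arc, whose other end is the \emph{neighbor} at $h$. We call $h$ \emph{rare} if this neighbor lies in $N_h(A)\cup N_h(B)$. We call $h$ \emph{ordinary} if the neighbor lies in $W\setminus N_h(W)$, where $W$ is the home of the node of $h$. In that case the arc at $h$ costs at least $q_h(W)$. A node is \emph{ordinary} if both its ports are.

A \emph{$W$-arc} is an arc of nonnegative cost with both ends in $W$. The \emph{test sets} for $W$ are the following sets of $W$-arcs:
\begin{itemize}
\item for $u,a\in W$, the set $Z(u,a)$ of $W$-arcs $(r,r')$ satisfying \eqref{eq:Z};
\item for each out-port $h$, the set $Y_h(W)$ of $W$-arcs with head in $N_h(W)$;
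\item for each in-port $h$, the set $Y_h(W)$ of $W$-arcs with tail in $N_h(W)$.
\end{itemize}
By Lemma~\ref{lem:normal}, each test set has at least $mn/20$ elements. A \emph{$W$-segment} of a cover is a subpath with $\ell=\lfloor n/1000\rfloor$ arcs in the cycle whose nodes have home $W$.

\begin{definition}
A cover is \emph{typical} if it has at most $100m$ rare ports and, for both $W\in\{A,B\}$, every $W$-segment meets every test set for $W$.
\end{definition}

\begin{lemma}\label{lem:typical}
If a balanced coloring $T$ has at most $m/100$ displaced nodes, then a cover drawn from $\mu_T$ is typical with probability $1-O(n^3)e^{-\Omega(m)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mass}, the probability of having at least $50m$ rare out-ports is at most
\[
\binom n{50m}(14m/n)^{50m}\le(14e/50)^{50m}.
\]
The same holds for in-ports.

There are $O(n^2)$ test sets and $n$ positions for a segment, so it suffices to consider one of each. Let $Z$ consist of the arcs of the test set with no displaced end. Then $|Z|\ge mn/40$. Generate the relevant cycle from a random ordering $v_1,v_2,\dots$ of its nodes, and expose the pairs $(v_{2i-1},v_{2i})$ for $i\le\ell/2$ in turn. As long as the exposed nodes meet at most half of the arcs of $Z$, the next pair lies in $Z$ with probability at least $|Z|/(2n^2)$. So the probability that all pairs miss $Z$ while this condition persists is $e^{-\Omega(m)}$.

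If the condition fails, the degrees of $v_1,\dots,v_\ell$ in $Z$ sum to at least $|Z|/2$. This sum has mean at most $|Z|/200$, and its terms are at most $2n$. A sum $\Sigma$ of numbers in $[0,1]$ sampled without replacement satisfies the Chernoff bound $\Pr(\Sigma\ge t)\le2^{-t}$ for $t\ge6\,\mathbb E\Sigma$, see~\cite{Hoe}. Hence the condition fails with probability at most $2^{-|Z|/(4n)}=e^{-\Omega(m)}$.
\end{proof}

\subsection{Patching}

In a system of node-disjoint paths, every path has two \emph{open} ports: the in-port of its first node and the out-port of its last node. Single nodes count as paths. We shall label open ports with $A$ or $B$, and call a path \emph{mixed} if its two labels differ.

\begin{lemma}\label{lem:patch}
Let $x$ be a typical cover. Let $y$ be an arc set with $|x\setminus y|\le10$ such that each component of $(V,y)$ is a directed path or a cycle of $x$. Give each open port $h$ a label $W_h\in\{A,B\}$. Suppose that exactly two paths are mixed, one from $A$ to $B$ and one from $B$ to $A$. Then
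\[
\opt\le c(y)+\sum_{h\text{ open}}q_h(W_h).
\]
\end{lemma}

\begin{proof}
There are at most $10$ paths. For each $W$, choose $50$ node-disjoint subpaths of $x$ that are contained in $y$ and consist of five consecutive $W$-segments. Call them $W$-blocks. We use each block at most once.

\emph{Step 1: moving the ends into $A$ and $B$.}
For each open port $h$, take a $W_h$-block and delete one $W_h$-arc from its second segment and one from its fourth. If $h$ is an out-port, choose the first of these in $Y_h(W_h)$. Otherwise choose the second in $Y_h(W_h)$. Label the four new open ports $W_h$. The piece between the deleted arcs can now be attached to $h$ by an arc of cost at most $q_h(W_h)$, and we attach it.

Both labels occur, so neither cycle of $x$ survives. Each piece is attached at one end only, so no new cycle arises. We obtain at most $30$ paths, of total cost at most $c(y)+\sum_hq_h(W_h)$. Every end node lies in the set given by its label, and as many paths start in $A$ as end there. Some path is still mixed, because cutting a piece out of a mixed path leaves a mixed part.

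\emph{Step 2: closing the paths.}
Match last nodes with first nodes, within $A$ and within $B$. For each matched pair $u,a\in W$, take a new $W$-block and delete an arc $(r,r')\in Z(u,a)$ from its middle segment. After these deletions, some path $P$ still has one end in $A$ and the other in $B$. Now add all the arcs $(u,r')$ and $(r,a)$. By \eqref{eq:Z}, the cost has not increased.

We have partitioned $V$ into cycles, each containing an arc added in this step. Such an arc inside $W$ is preceded or followed by two intact $W$-segments of its block. Thus every cycle contains two arc-disjoint $W$-segments for some $W$, and the cycle through $P$ does so for both $W$.

\emph{Step 3: merging the cycles.}
Suppose that two cycles each contain two arc-disjoint $W$-segments. Choose a $W$-arc $(u,a)$ in one of these segments of the first cycle, and $(r,r')\in Z(u,a)$ in one of the second. Replacing them by $(u,r')$ and $(r,a)$ merges the cycles at no extra cost. The new cycle retains two $W$-segments and all segments of the other color. We do this as long as possible for $W=A$, and then for $W=B$. Since the cycle through $P$ takes part in both stages, the result is a tour.
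\end{proof}

To apply the lemma, define the \emph{score} of a port by
\[
s(h)=\begin{cases}q_h(B)-q_h(A)&\text{for an out-port,}\\ q_h(A)-q_h(B)&\text{for an in-port.}\end{cases}
\]
If $v$ is red, let $v^+$ be its out-port and $v^-$ its in-port. If $v$ is blue, exchange these names. Changing the label of $v^\pm$ from the home of $v$ to its foreign set changes the corresponding term in Lemma~\ref{lem:patch} by $\pm s(v^\pm)$. If the other end of the path is labeled with the home of $v$, the path then leads from $A$ to $B$ in the case of $v^+$, and from $B$ to $A$ in the case of $v^-$.

Let $\lo(v)\le\hi(v)$ be the two scores at $v$. Fix a \emph{preferred color} of $v$ for which $s(v^+)=\hi(v)$. It depends only on the frame. A node with the other color is \emph{deviant}. Such a node has $s(v^+)=\lo(v)$ and $s(v^-)=\hi(v)$.

\begin{lemma}\label{lem:rules}
Let $x\in F$ be typical.
\begin{enumerate}
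\item[(a)] If $A\cup B=V$, then every port is ordinary or rare.
\item[(b)] Let $w$ be an ordinary node and $v\ne w$. If $v^+$ is ordinary, then $s(v^+)>s(w^-)$. If $v^-$ is ordinary, then $s(v^-)<s(w^+)$.
\item[(c)] At most one ordinary node is deviant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h$ be a port of a node with home $W$ and foreign set $W'$. We may assume that its neighbor $u$ lies in $W'$. Delete the arc at $h$ and label its two ports $W'$. Delete a $W$-arc of the same cycle and label its two ports $W$. Lemma~\ref{lem:patch} and \eqref{eq:q} give $\opt\le c(x)-c_h(u)+q_h(W')$. Hence $c_h(u)<q_h(W')$, and so $u\in N_h(W')$.

(b) Let $h$ be the given port of $v$, and let $g$ be the port of $w$ with the opposite sign. Delete the arc at $h$ and both arcs at $w$. Label $h$ and $g$ with their foreign sets, and all other open ports with their homes. The mixed paths are the single node $w$ and the path with open port $h$. They have opposite directions.

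Each open port other than $h,w^+,w^-$ belongs to the neighbor at an ordinary port, so its term in Lemma~\ref{lem:patch} is nonpositive by \eqref{eq:q}. The deleted arcs cost at least the sum of the values of $q$ for $h,w^+,w^-$ at their homes. This remains true if the arc at $h$ is also an arc at $w$: then $v$ lies in its home, and the value for $h$ is nonpositive. Therefore
\[
0<\opt-c(x)\le\pm(s(h)-s(g)),
\]
where the sign is that of $h$.

(c) Two such nodes would satisfy $s(v^+)>s(w^-)\ge s(w^+)>s(v^-)\ge s(v^+)$.
\end{proof}

\subsection{Concentration of the Weight}

The \emph{distance} of a split $\{T,V\setminus T\}$ from a set $S$ is $\min\{|S\sd T|,\,n-|S\sd T|\}$.

\begin{lemma}\label{lem:coarse}
There is a set $S$ such that the splits at distance more than $n^{0.97}$ from $S$ contribute at most $n^{-2}$ to $\omega(F)$.
\end{lemma}

\begin{proof}
We first show that few splits matter, and then that these are close to each other.

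\emph{Containers.}
Choose one coloring for each split, and regard covers as sets of colored arcs. A red arc $(a,b)$ and a blue arc $(d,e)$ with four distinct ends are in \emph{conflict} if
\[
c(a,e)+c(d,b)\le c(a,b)+c(d,e).
\]
No $x\in F$ contains a conflict, since exchanging the two heads gives a tour.

Given $x\in F$, let $L$ initially be the set of all colored arcs. While some element of $x$ has at least $n^{3/2}$ conflicts in $L$, record it and remove the arcs in conflict with it from $L$. This stops after at most $2\sqrt n$ steps. Let $C$ be the set of elements of the final $L$ with fewer than $n^{3/2}$ conflicts in $L$. Then $x\subseteq C$, and the recorded arcs determine $C$. So there are $\exp(O(\sqrt n\log n))$ such \emph{containers} $C$, each with at most $n^{7/2}$ conflicts.

Fix $C$. Let $t_{ad}$ count the nodes $b$ for which $C$ contains the red arc $(a,b)$ and the blue arc $(d,b)$. For $a\ne d$, any two such nodes yield a conflict in one of their two orders. Hence $\sum_{a\ne d}\binom{t_{ad}}2\le n^{7/2}$, and the Cauchy--Schwarz inequality gives $\sum_{a,d}t_{ad}\le2n^{11/4}$. The last sum is the sum, over all nodes, of the product of the red and blue in-degrees in $C$. Thus all but $2n^{11/12}$ nodes have a color in which their in-degree is at most $n^{11/12}$. For each of these nodes fix one such color and call it \emph{unlikely}.

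At most $2^{2n^{11/12}}\binom nj$ colorings give exactly $j$ nodes their unlikely color. For each of them, a random cover lies in $C$ with probability at most $(7n^{-1/12})^j$, by \eqref{eq:mass}. For $j\ge n^{0.95}$ we have $\binom nj(7n^{-1/12})^j\le e^{-2j}$. Summing over these $j$ and all containers gives a weight of at most $\exp(-n^{0.95})$. The colorings with $j<n^{0.95}$ for some container number at most $\exp(n^{0.96})$. It follows that all but $n^{-2}$ of $\omega(F)$ comes from splits with
\begin{equation}\label{eq:heavy}
\mu_T(F)\ge\exp(-2n^{0.96}).
\end{equation}

\emph{Closeness.}
Suppose that $S$ and $T$ both satisfy \eqref{eq:heavy} and have distance at least $m=\lceil n^{0.97}\rceil$. We may assume $|S\sd T|\le n/2$. Then $A=S\cap T$ and $B=V\setminus(S\cup T)$ have at least $0.24n$ elements each, and we use the frame $(A,B,m)$. Neither coloring has a displaced node. Each node of $S\sd T$ is deviant in exactly one of them, so we may assume that $T$ has at least $m/2$ deviant nodes.

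Expose a cover drawn from $\mu_T$ in $\lfloor m/10\rfloor$ rounds. In each round, take a deviant node not met by an exposed arc, and expose its successor and then its predecessor. Each is uniform among the nodes that remain possible, and at least $n/6$ of these make the port ordinary. So each round finds an ordinary node with conditional probability at least $1/36$. The probability of finding at most one is $e^{-\Omega(m)}$. Lemmas~\ref{lem:typical} and~\ref{lem:rules}(c) now give $\mu_T(F)\le e^{-\Omega(m)}$, contradicting \eqref{eq:heavy}.

Hence any $S$ satisfying \eqref{eq:heavy} has the required property. One exists because $\omega(F)>2$.
\end{proof}

We now shrink the radius to the constant $k_0=2001$ by repeatedly passing to the preferred coloring.

\begin{lemma}\label{lem:fine}
There are a set $S$ and a node $z$ with the following properties.
\begin{enumerate}
\item[(a)] The splits at distance more than $k_0$ from $S$ contribute $o(1/n)$ to $\omega(F)$.
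\item[(b)] Both colorings $T\in\{S,S\sd\{z\}\}$ are balanced and satisfy $\mu_T(F)=1-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the splits at distance more than $k$ from $S$ contribute at most $\eta\le1$, where $k_0\le k\le n^{0.97}$. Some split is within distance $k$, so
\[
A=S,\qquad B=V\setminus S,\qquad m=\lceil Kk\log n\rceil
\]
is a frame. Here $K$ is a large absolute constant. Let $G$ be the set of typical $x\in F$ with a coloring $T$ satisfying $|T\sd S|\le k$. There are at most $(n+1)^k$ such colorings, so Lemma~\ref{lem:typical} gives $\omega(F\setminus G)\le\eta+n^{-2}$. Let $S'$ be the preferred coloring.

\emph{Locating deviant nodes.}
Let $U$ consist of $101m$ nodes with the largest values of $\lo$, together with $101m$ nodes with the smallest values of $\hi$. Consider $x\in G$. By Lemma~\ref{lem:rules}(a) and (c), all but $100m+1$ nodes $w$ are ordinary and not deviant. If a deviant node $v$ has an ordinary port, then by Lemma~\ref{lem:rules}(b) either $\lo(v)>\lo(w)$ for all these $w$, or $\hi(v)<\hi(w)$ for all of them. In both cases $v\in U$. Thus both ports of a deviant node outside $U$ are rare.

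Let $z$ maximize $\lo$. If a node $v\ne z$ is ordinary and deviant, then $z$ has a rare port. Otherwise Lemma~\ref{lem:rules} would give $\lo(v)>\lo(z)$.

\emph{Counting.}
Let $R(x)$ be the set of deviant nodes with a rare port. Link $v\in R(x)$ to its successor in $x$ if the successor is in $R(x)$ and the out-port of $v$ is rare. Since $|R(x)|\le100m$, this partitions $R(x)$ into paths, which we call \emph{chains}. We describe a chain by its nodes and the following arcs of $x$:
\begin{itemize}
\item for a single node outside $U$, both arcs at that node;
\item for a single node in $U$, the arc at one rare port;
\item for a longer chain, its links, and also the arc entering its first node if that node is outside $U$.
\end{itemize}
No arc is listed twice. Indeed, if the arc entering the first node of a chain also left a rare out-port in $R(x)$, it would be a link.

Put $\theta=14m/n$, so that $|U|\le15\theta n$ and $\theta\le n^{-1/50}$. Once the first node of a chain is chosen, there are at most $2m$ choices for each listed arc. The total mass of all possible descriptions of a chain with $j$ nodes is therefore at most
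\[
n\theta^2+2|U|\theta\le31n\theta^2\quad(j=1),\qquad
n\theta^j+|U|\theta^{j-1}\le16n\theta^j\quad(j\ge2).
\]
For $1\le t\le1/(2\theta)$, multiplying by $t^j$ and summing over $j$ gives at most $63n\theta^2t^2$. The coloring of $x$ is determined by its chains and its ordinary deviant node, which lies in $U$ if it exists. Applying \eqref{eq:mass} and summing over nonempty sets of descriptions, we obtain
\begin{equation}\label{eq:gen}
\sum_{x\in G,\ R(x)\ne\emptyset}\omega(\{x\})\,t^{|R(x)|}\le(|U|+1)\bigl(\exp(63n\theta^2t^2)-1\bigr).
\end{equation}

\emph{Iterating.}
Take $t=\theta^{-1/4}\ge n^{1/200}$ and $k'=\lceil k/2\rceil+1000$. Then $63n\theta^2t^2=O(m\sqrt\theta)=o(k)$. A cover in $G$ whose split has distance more than $k'$ from $S'$ satisfies $|R(x)|\ge k'$. By \eqref{eq:gen}, these covers have weight at most
\[
n\,e^{o(k)}\,n^{-5-k/400}\le n^{-2}.
\]
We may thus replace $(S,k,\eta)$ by $(S',k',\eta+2n^{-2})$. Starting from Lemma~\ref{lem:coarse}, we reach $k=k_0$ in $O(\log n)$ steps.

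Perform one more step. Then $k'=k_0$, so $S'$ satisfies (a). In this step $m=O(\log n)$. By \eqref{eq:gen} with $t=1$, the covers in $G$ with $R(x)\ne\emptyset$ have weight $O(m^3/n)$. Those with $R(x)=\emptyset$ and a deviant node other than $z$ have a rare port at $z$, so their weight is at most $2|U|\theta$. Hence all but $o(1)$ of $\omega(F)$ comes from the colorings $S'$ and $S'\sd\{z\}$. Each contributes at most $1$ and $\omega(F)>2$, which proves (b) for $S'$.
\end{proof}

\subsection{The Remaining Weight}

Take $S$ and $z$ from Lemma~\ref{lem:fine}, and use the frame $A=S$, $B=V\setminus S$, $m=\lceil Kk_0\log n\rceil$. For a cover $x$, let $D=D(x)$ be the set of displaced nodes other than $z$. Let $G$ now be the set of typical $x\in F$ with at most $k_0$ displaced nodes and $D\ne\emptyset$. Lemmas~\ref{lem:typical} and~\ref{lem:fine}(a) give
\begin{equation}\label{eq:rest}
\omega(F)\le2+\omega(G)+o(1/n).
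\end{equation}
A \emph{run} is a maximal subpath of $x$ with all nodes in $D$. The next lemma supplies the factor $1/n$ in our bound on $\omega(G)$.

\begin{lemma}\label{lem:near}
Every $x\in G$ contains a path with at most two arcs from $z$ to $D$ or from $D$ to $z$.
\end{lemma}

\begin{proof}
Suppose not, and take a run $Q$. We choose a port $h$ of an end node $u$ of $Q$, and a port $g$ of $z$.

If $Q$ and $z$ have different colors, take the out-ports of the last node of $Q$ and of $z$. Otherwise they have the same home $W$, and one of the two paths between them in their cycle contains a $W$-segment, hence a $W$-arc $e$. If this is the path from $z$ to $Q$, take the out-port of the last node of $Q$ and the in-port of $z$. If it is the other path, take the in-port of the first node of $Q$ and the out-port of $z$.

In all cases $h$ and $g$ have opposite signs. By our assumption, their neighbors $a$ and $a'$ are distinct and lie outside $D\cup\{z\}$. Let $W_u$ and $W_z$ be the foreign sets of $u$ and $z$, and put
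\[
\Delta=q_h(W_u)+q_g(W_z)-c_h(a)-c_g(a').
\]
Delete from $x$ the arcs at $h$ and $g$, and also $e$ if it was defined. Label $h$ and $g$ with their foreign sets and all other open ports with their homes. Lemma~\ref{lem:patch} and \eqref{eq:q} yield $\opt\le c(x)+\Delta$. Thus $\Delta>0$.

Next choose $T\in\{S,S\sd\{z\}\}$ so that $z$ has the color opposite to its color in $x$. Under $T$, the homes of $u$ and $z$ are $W_u$ and $W_z$, while $a$ and $a'$ keep their colors. By Lemma~\ref{lem:normal}(a), a cover $y$ drawn from $\mu_T$ has all the following properties with probability at least $3^{-6}-o(1)$:
\begin{itemize}
\item no two of $u,z,a,a'$ are adjacent, and $g$ is ordinary;
\item at each of $u,a,a'$, both arcs are $W$-arcs for the home $W$ of that node.
\end{itemize}
By Lemmas~\ref{lem:typical} and~\ref{lem:fine}(b), some such $y$ is typical and belongs to $F$.

Delete from $y$ the six arcs at $u,a,a'$ and the arc at $g$. Insert the two arcs that $x$ has at $h$ and $g$. Label all open ports with their homes under $T$, and note that their nodes lie in these homes. The two paths containing the inserted arcs are the only mixed ones. They have opposite directions because $h$ and $g$ have opposite signs.

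The deleted arcs cost at least $q_g(W_z)$, and $q_h(W_u)\le0$ since $u\in W_u$. So Lemma~\ref{lem:patch} and \eqref{eq:q} give $\opt\le c(y)-\Delta$. Thus $\Delta<0$, a contradiction.
\end{proof}

It remains to limit the ways in which a run can end. For $a\in V$, let $W\in\{A,B\}$ be the set not containing $a$. Fix an ordering of the nodes $u\in W$ by nondecreasing value of
\[
f_a(u)=c(u,a)-q_h(W),\qquad\text{where $h$ is the out-port of $u$.}
\]
The \emph{rank} of the arc $(u,a)$ is the position of $u$ in this ordering.

\begin{lemma}\label{lem:rank}
Let $x\in G$ contain an arc $(u,a)$ with $u\in D$ and $a\notin D\cup\{z\}$. Then every node preceding $u$ in the ordering for $a$ is displaced or has a rare out-port.
\end{lemma}

\begin{proof}
Let $W$ be the set containing $u$, and let $W'$ be the other set, which is the home of $u$ and contains $a$. Suppose that $u'\in W$ is not displaced and has an ordinary out-port. Then $u$ and $u'$ lie on different cycles. Delete the arcs leaving $u$ and $u'$, delete a $W'$-arc from the cycle of $u$, and insert $(u',a)$. Label the two ports of the $W'$-arc with $W'$, and the other two open ports with $W$. Lemma~\ref{lem:patch} and \eqref{eq:q} give
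\[
\opt\le c(x)+f_a(u')-f_a(u).
\]
So $u'$ comes after $u$, and the claim follows from Lemma~\ref{lem:rules}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By \eqref{eq:rest}, we must show that $\omega(G)=O(1/n)$. The setting of this subsection is symmetric under reversing all arcs. By Lemma~\ref{lem:near}, it therefore suffices to treat the covers $x\in G$ with a path of at most two arcs from $z$ to $D$. Let $P$ be the shortest such path.

Describe $x$ by the color of $z$, the runs, the arcs leaving the nodes of $D$, and the arcs of $P$. This determines the coloring, and the listed arcs have distinct tails.

First consider the covers in which all arcs as in Lemma~\ref{lem:rank} have rank at most $\rho$, where $\rho\ge1$. The arc leaving the last node of a run has at most $n$ choices with head $z$ and at most $\rho n$ other choices. Going backwards, each earlier node of the run has at most $2m$ choices, because a port with a displaced neighbor is rare by Lemma~\ref{lem:rules}(a). So the descriptions of one run have total mass at most
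\[
7(\rho+1)\sum_{i\ge0}(14m/n)^i=O(\rho).
\]
Given the runs, the choices for $P$ have total mass at most $k_0\bigl(7/n+n(7/n)^2\bigr)=O(1/n)$. There are at most $k_0$ runs, so all descriptions together have mass $O(\rho^{k_0}/n)$. By \eqref{eq:mass}, the covers with all ranks at most $k_0+3$ thus have weight $O(1/n)$.

In the other covers, all ranks are at most $\rho=k_0+100m$ by Lemma~\ref{lem:rank}, and some arc $(u,a)$ has rank greater than $k_0+3$. Among the first $k_0+3$ nodes in the ordering for $a$, one is neither displaced nor the tail of an arc of $P$. Its out-port is rare, and we add the arc at this port to the description. This arc is new and has $O(m)$ choices. These covers therefore have weight
\[
O(m^{k_0}/n)\cdot O(m/n)=o(1/n).\qedhere
\]
\end{proof}

\subsection{Tours, Trees and Forests}

\begin{theorem}\label{thm:main}
There are constants $0<\gamma<\Gamma$ such that, for all sufficiently large $n$ and each $X\in\{\STSP_n,\ATSP_n,\SPT_{n-1},\ARB_{n-1}\}$,
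\[
\Bigl(1-\frac\Gamma n\Bigr)2^{n-2}\le\rc(X)\le\Bigl(1-\frac\gamma n\Bigr)2^{n-2}.
\]
\end{theorem}

\begin{proof}
Writing equations as pairs of inequalities, we can describe a smallest relaxation for $\ATSP_n$ by at most $\rc(\ATSP_n)+2n^2$ inequalities. Every cover violates one of them. If $c(x)\ge\beta$ is valid for all tours, then $\beta\le\opt$. So the covers violating it have weight at most $2+O(1/n)$ by Proposition~\ref{prop:key}.

The weight of all covers is the number of splits, which is $(1-e^{-\Omega(n)})2^{n-1}$. Hence $\rc(\ATSP_n)\ge(1-O(1/n))2^{n-2}$. The other bounds follow from Propositions~\ref{prop:compare} and~\ref{prop:upper}.
\end{proof}

The remaining inequalities of Proposition~\ref{prop:compare} give the following.

\begin{corollary}\label{cor:main}
For $X\in\{\FORESTS_n,\BRANCH_n,\CONN_n\}$ we have
\[
(1-O(1/n))\,2^{n-1}\le\rc(X)\le2^{n-1}+O(n^2).
\]
\end{corollary}

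\section{The Second-Order Term}\label{sec:second}

The saving in Proposition~\ref{prop:upper} relies on a node of degree at most one. For connected subgraphs with any number of edges, a hiding set shows that no such saving is possible.

\begin{proposition}
We have $|\rc(\CONN_n)-2^{n-1}|=O(n^2)$.
\end{proposition}

\begin{proof}
For each of the $2^{n-1}-O(n^2)$ bipartitions of $[n]$ with both sides of size at least three, take the union of the two cliques. If $x$ and $y$ are distinct such graphs, each has an edge joining the two components of the other. Exchanging these two edges gives two connected graphs whose sum is $x+y$. So no valid inequality cuts off both $x$ and $y$, which proves the lower bound. The upper bound is in Proposition~\ref{prop:compare}.
\end{proof}

Our arguments leave two questions open.
\begin{enumerate}
\item Does $n\bigl(1-2^{2-n}\rc(\STSP_n)\bigr)$ converge, and if so, to which value?
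\item Do forests and branchings also admit a saving of order $2^n/n$?
\end{enumerate}

\end{document}
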